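\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}

\def\C{{\mathbb C}}
\def\H{{\mathbb H}}
\def\Z{{\mathbb Z}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cN{{\mathcal N}}
\def\cV{{\mathcal V}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator{\st}{st}

\begin{document}
\title{Cheeger constants and harmonic chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of L. Bowen's uniform lower bound on the Cheeger constants of quotients $X/\Gamma$. Here $X$ is a contractible Riemannian manifold with a uniform lattice $\Lambda$ of positive $d$-th $L^2$-Betti number, and $\Gamma$ ranges over groups with little $d$-dimensional homology. A trace inequality shows that if the Cheeger constant is small then some nonzero square-summable harmonic chain is supported near an orbit of a conjugate of $\Gamma$. Simplicial approximation converts this chain into homology of $\Gamma$. The proof does not need $\Lambda$ to be residually finite, and it also covers every $\Gamma$ with vanishing $d$-th $L^2$-Betti number.
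\end{abstract}

\noindent
{\bf Keywords}: Cheeger constant, $L^2$-Betti numbers, harmonic chain\\
{\bf MSC}: 57S30

\tableofcontents

\section{Introduction}

For a Riemannian manifold $Y$, write
$$h(Y):=\inf_M \frac{\area(\partial M)}{\vol(M)}$$
for its Cheeger constant, where $M$ runs through the compact smooth domains in $Y$ with $\vol(M)\le \vol(Y)/2$. In \cite{Bo15}, L. Bowen asked how small $h(X/\Gamma)$ can be when $X$ is fixed and only the isomorphism type of $\Gamma$ is restricted. For free groups acting on $\H^2$ or $\H^3$ it can be arbitrarily small. He discovered that in $\H^4$ it cannot, and that the obstruction is an $L^2$-Betti number. Two definitions are needed to state the general result.

\begin{defn}
A subgroup $\Gamma<\Isom(X)$ is {\em geometric} if it acts freely and properly discontinuously. For a class of groups $\cF$, let $I(X|\cF)$ be the infimum of $h(X/\Gamma)$ over the geometric subgroups $\Gamma$ isomorphic to a member of $\cF$.
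\end{defn}

\begin{defn}
For a countable residually finite group $\Gamma$, put
$$\widehat b_d(\Gamma):=\liminf_N \frac{b_d(N)}{[\Gamma:N]},$$
where the finite-index normal subgroups $N$ of $\Gamma$ are directed by reverse inclusion. Let $\cG_d$ consist of the countable residually finite groups all of whose finitely generated subgroups $\Gamma'$ satisfy $\widehat b_d(\Gamma')=0$. Let $\cV_d$ consist of the countable groups $\Gamma$ whose $L^2$-Betti number $b_d^{(2)}(\Gamma)$ is zero.
\end{defn}

The class $\cG_0$ is empty (consider the trivial subgroup), so we take $d\ge 1$ throughout. We prove:

\begin{thm}\label{thm:main}
Let $X$ be a complete contractible smooth Riemannian manifold. If some geometric subgroup $\Lambda<\Isom(X)$ has compact quotient and $b_d^{(2)}(\Lambda)>0$, then $I(X|\cG_d\cup\cV_d)>0$.
\end{thm}

Bowen's main theorem \cite[Theorem 1.2]{Bo15} is the inequality $I(X|\cG_d)>0$, under the additional assumption that $\Lambda$ is residually finite. From it he obtained uniform bounds on the Cheeger constant and the bottom of the spectrum for free groups, surface groups and hyperbolic 3-manifold groups acting on $\H^{2n}$, $n\ge 2$.

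The only earlier proof we know of is Bowen's. It builds a theory of Benjamini-Schramm convergence for metric measure spaces, and extends Elek's convergence theorem for normalized Betti numbers \cite{El10} to that setting by means of random nerves. (Ab\'ert, Bergeron, Biringer and Gelander \cite{ABBG23} later pointed out a gap in the write-up of this step and gave an argument that avoids it.) It then uses unimodular measures, a smoothing lemma of Buser, covers of large injectivity radius, a Mayer-Vietoris estimate and L\"uck's approximation theorem. Of these ingredients we keep only the last, and only because $\cG_d$ is defined in terms of finite-index subgroups.

\begin{remark}
Bowen asked whether the residual finiteness assumptions can be removed \cite[Remark 3]{Bo15}. Theorem \ref{thm:main} removes the one on $\Lambda$. It also removes the one on $\Gamma$, provided $\widehat b_d$ is replaced by $b_d^{(2)}$.
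\end{remark}

\begin{remark}
The dimension count in Lemma \ref{lem:expansion} descends from work of Cheeger-Gromov \cite{CG86} and Dodziuk-Mathai \cite{DM98} on amenable groups. Its closest model is Elek's proof \cite{El03} that a group ring element of an amenable group with nonzero $\ell^2$-kernel kills a nonzero finitely supported vector. We run that argument with the Murray-von Neumann trace of a measure-preserving action, in the spirit of Gaboriau \cite{Ga02}. A related isoperimetric bound in degree one is due to Lyons, Pichot and Vassout \cite{LPV08}. Moving $\ell^2$-chains between complexes by bounded chain maps, as in Lemma \ref{lem:transfer}, is familiar from the quasi-isometry invariance of the vanishing of $L^2$-Betti numbers, which goes back to Gromov and Pansu (see \cite{SS17}).
\end{remark}

\subsection{Outline}

Standard facts are collected in \S\ref{sec:L2}. In \S\ref{sec:harmonic} we fix a $\Lambda$-invariant triangulation of $X$ and prove a dichotomy. Either the action of $\Lambda$ on $\Gamma\backslash\Isom(X)$ expands every compact set by a definite factor, or a nonzero harmonic chain is supported near an orbit of a conjugate of $\Gamma$. In \S\ref{sec:homology} we exclude the second possibility for $\Gamma\in\cG_d\cup\cV_d$. That step is qualitative: none of its estimates has to be uniform in $\Gamma$, so the thin part of $X/\Gamma$ causes no trouble. In \S\ref{sec:proof} we integrate the expansion inequality to obtain Theorem \ref{thm:main}.

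Bowen also proved a version for metric measure spaces \cite[Theorem 7.1]{Bo15}. We do not need it, but the appendix shows that the same argument gives it.

\section{$L^2$-Betti numbers}\label{sec:L2}

Let $\Gamma$ be a countable group. A closed invariant subspace of $\ell^2(\Gamma)^m$ with orthogonal projection $P$ has von Neumann dimension $\sum_{j=1}^m\langle Pe_j,e_j\rangle$, where $e_1,\dots,e_m$ is the standard basis of $(\Z\Gamma)^m$. This dimension is strictly monotone and satisfies the rank-nullity formula \cite[Theorem 1.12]{Lu02}.

Let $\Phi$ be a homomorphism of finitely generated free $\Z\Gamma$-modules. We write $k(\Phi)$ for the von Neumann dimension of the kernel of its extension to the $\ell^2$-completions. Given a ring homomorphism $\Z\Gamma\to R$, we write $\Phi_R$ for the map obtained by applying $R\otimes_{\Z\Gamma}-$.

\begin{thm}[L\"uck approximation]\label{thm:Luck}
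If $N_1\ge N_2\ge\cdots$ are finite-index normal subgroups of $\Gamma$ with trivial intersection, then
$$\lim_{i\to\infty}\frac{\dim_\C\ker\Phi_{\C[\Gamma/N_i]}}{[\Gamma:N_i]}=k(\Phi).$$
\end{thm}

\begin{proof}
See \cite[Theorem 2.3]{Lu94} or \cite[Chapter 13]{Lu02}.
\end{proof}

For the class $\cV_d$ we also need the general definition of $b_d^{(2)}$. Modules over the group von Neumann algebra $\cN(\Gamma)$ have a dimension which is additive in exact sequences and satisfies $\dim\ker\Phi_{\cN(\Gamma)}=k(\Phi)$ \cite[Theorems 6.7 and 6.24]{Lu02}. One sets $b_d^{(2)}(\Gamma)=\dim H_d(\cN(\Gamma)\otimes_{\Z\Gamma}C_*)$ for any free $\Z\Gamma$-resolution $C_*$ of $\Z$.

\section{Harmonic chains and expansion}\label{sec:harmonic}

From now on $X$ and $\Lambda$ are as in Theorem \ref{thm:main}, and $\Gamma$ is a geometric subgroup of $G:=\Isom(X)$. The group $G$ is locally compact and second countable, and acts properly on $X$. It contains $\Lambda$ as a uniform lattice, so it is unimodular. Normalize its Haar measure so that $G/\Lambda$ has mass $1$. Let $\mu$ be the induced measure on $Z:=\Gamma\backslash G$. It is invariant under right multiplication and finite on compact sets.

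A {\em chain} in a locally finite simplicial complex will mean a possibly infinite complex linear combination of oriented simplices. We identify chains with cochains, so both the boundary $\partial$ and the coboundary $\delta$ act on them. The {\em support} of a chain is the union of the closed simplices that occur in it.

\begin{defn}
A chain $u$ of a triangulation of $X$ is {\em harmonic} if it is square-summable, $\partial u=0$ and $\delta u=0$. It is {\em $\Gamma$-bounded} if its support lies in $\Gamma Q$ for some compact $Q\subset X$. We do not ask that $\Gamma$ preserve the triangulation.
\end{defn}

Let $K$ be the lift to $X$ of a triangulation of $X/\Lambda$. Let $\sigma_1,\dots,\sigma_m$ be oriented representatives of the $\Lambda$-orbits of $d$-simplices. The translates $\lambda\sigma_j$ form an orthonormal basis of the space $\ell^2_d(K)$ of square-summable $d$-chains. The harmonic $d$-chains form the kernel of the bounded self-adjoint operator $\Delta=\partial\delta+\delta\partial$. If $P$ is the projection onto this kernel then, by \cite[Lemma 1.18]{Lu02},
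$$\beta:=\sum_{j=1}^m\langle P\sigma_j,\sigma_j\rangle=b_d^{(2)}(\Lambda)>0.$$
Fix a finite set $S\subset\Lambda$, containing the identity, such that each $\Delta\sigma_j$ is a combination of simplices $s\sigma_i$ with $s\in S$. Note that $m$, $\beta$ and $S$ do not depend on $\Gamma$.

\begin{lem}\label{lem:expansion}
Suppose that for every $g\in G$, the only $g^{-1}\Gamma g$-bounded harmonic $d$-chain of $K$ is zero. Then every compact $A\subset Z$ satisfies
$$\mu(AS\setminus A)\ge\frac{\beta}{m}\,\mu(A).$$
\end{lem}

\begin{proof}
By a {\em field} we mean a uniformly bounded Borel family $T=(T_z)_{z\in Z}$ of operators on $\ell_d^2(K)$ such that $T_{z\lambda}=\lambda^{-1}T_z\lambda$ for all $\lambda\in\Lambda$. For example, $\Delta$ and $P$ are constant fields. For a field of positive operators put
$$\Tr(T)=\int_Z\sum_{j=1}^m\langle T_z\sigma_j,\sigma_j\rangle\,d\mu(z).$$
Every field satisfies $\langle T_z\sigma_j,\lambda\sigma_i\rangle=\langle\lambda^{-1}\sigma_j,T_{z\lambda}^*\sigma_i\rangle$. So the invariance of $\mu$ gives
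\begin{equation}\label{eqn:trace}
\begin{split}
\Tr(T^*T)&=\sum_{i,j,\lambda}\int_Z|\langle T_z\sigma_j,\lambda\sigma_i\rangle|^2\,d\mu(z)\\
&=\sum_{i,j,\lambda}\int_Z|\langle\lambda^{-1}\sigma_j,T_z^*\sigma_i\rangle|^2\,d\mu(z)=\Tr(TT^*).
\end{split}
\end{equation}

Let $E_z$ be the projection onto the closed span of $\{\lambda\sigma_j:~z\lambda\in A,~1\le j\le m\}$. Define $E'_z$ in the same way, with $AS$ in place of $A$. Both $E$ and $E'$ are fields.

Choose a compact $A_0\subset G$ that maps onto $A$. If $z=\Gamma g$ and $z\lambda\in A$, then $\lambda\in(g^{-1}\Gamma g)g^{-1}A_0$. Hence all chains in the range of $E_z$ are $g^{-1}\Gamma g$-bounded. By hypothesis, $\Delta$ is injective on this range.

Let $V_z$ be the partial isometry in the polar decomposition of $T_z:=\Delta E_z$. It is the strong limit of $T_z(T_z^*T_z+1/n)^{-1/2}$, so $V$ is a field. Injectivity gives $V^*V=E$. On the other hand, $V_zV_z^*$ is the projection onto the closure of the range of $\Delta E_z$. That range is orthogonal to $\ker\Delta$, and it lies in the range of $E'_z$ by the choice of $S$. Therefore $VV^*=E'VV^*E'\le E'(1-P)E'$. By (\ref{eqn:trace}),
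$$m\,\mu(A)=\Tr(V^*V)=\Tr(VV^*)\le\Tr\big(E'(1-P)E'\big)=(m-\beta)\,\mu(AS).$$
Since $A\subset AS$ and $\mu(AS)<\infty$, the lemma follows.
\end{proof}

\section{From harmonic chains to homology}\label{sec:homology}

The goal of this section is the next proposition. Since conjugate groups are isomorphic, it verifies the hypothesis of Lemma \ref{lem:expansion} whenever $\Gamma\in\cG_d\cup\cV_d$.

\begin{prop}\label{prop:none}
If $K$ has a nonzero $\Gamma$-bounded harmonic $d$-chain, then $\Gamma\notin\cG_d\cup\cV_d$.
\end{prop}

We first move the chain to a triangulation that $\Gamma$ preserves.

\begin{lem}\label{lem:transfer}
Let $u$ be a $\Gamma$-bounded harmonic $d$-chain of $K$. Then there are a triangulation $L$ of $X$, lifted from $X/\Gamma$, and $\Gamma$-bounded chains $a,c\in\ell^2_d(L)$ such that
$$\partial a=0,\qquad \delta c=0,\qquad \langle a,c\rangle=\|u\|^2.$$
\end{lem}

\begin{proof}
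Write $\st(v)$ for the open star of a vertex $v$. The cover of $X$ by the open stars of $K$ has a Lebesgue number, because $X/\Lambda$ is compact. Lift a triangulation of $X/\Gamma$ so fine that all stars of the lift $L$ have diameter less than this number. Then there is a simplicial map $q:L\to K$ with $\st(w)\subset\st(q(w))$ for every vertex $w$. (See \cite[\S\S14--17]{Mu84} for subdivision and simplicial approximation.)

Let $K_0\subset K$ be the support of $u$. It lies in $\Gamma Q$ for some compact $Q$. By compactness, there is $\eta>0$ such that every $\eta$-ball centered in $\Gamma Q$ lies in an open star of $L$. Since $K$ has finitely many $\Lambda$-orbits of simplices, some iterated barycentric subdivision $K_0'$ of $K_0$ has mesh less than $\eta$. So there is a simplicial map $p:K_0'\to L$ with $\st(v)\subset\st(p(v))$ for every vertex $v$. Let $\Sd$ be the subdivision chain map from $K_0$ to $K_0'$, and set
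$$a=p_\#\Sd u,\qquad c=q^\#u.$$

Let $\sigma$ be a simplex of $K_0$. Any simplex of $L$ that occurs in $p_\#\Sd\sigma$ or in $q^\#\sigma$ lies within a fixed distance of $\sigma$. A ball of fixed radius centered in $\Gamma Q$ meets boundedly many simplices of $K$ and of $L$, because $X/\Lambda$ and $Q$ are compact. So the matrices of $p_\#\Sd$ and $q^\#$ on the chains of $K_0$ have bounded entries, with boundedly many nonzero entries in each row and column. It follows that $a$ and $c$ are well defined, square-summable and $\Gamma$-bounded. Moreover $\partial a=p_\#\Sd\partial u=0$ and $\delta c=q^\#\delta u=0$.

Finally, $\langle a,c\rangle=\langle fu,u\rangle$, where $f$ is the chain map $q_\#p_\#\Sd$. We claim that $f\sigma=\sigma$ for every simplex $\sigma$ of $K_0$. A vertex $v$ of $K_0'$ lying in $\sigma$ belongs to $\st(qp(v))$, so $qp(v)$ is a vertex of $\sigma$. Thus $f$ fixes the vertices of $K_0$, and $f\sigma$ is always a multiple of $\sigma$. By induction on dimension $\partial f\sigma=f\partial\sigma=\partial\sigma$, so the multiple is $1$.
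\end{proof}

\begin{lem}\label{lem:pairing}
Let $L$ be a triangulation of $X$ lifted from $X/\Gamma$. Suppose $a,c\in\ell_d^2(L)$ are $\Gamma$-bounded, $\partial a=0$, $\delta c=0$ and $\langle a,c\rangle\ne0$. Then $b_d^{(2)}(\Gamma)>0$. If $\Gamma$ is residually finite, then also $\widehat b_d(\Gamma)>0$.
\end{lem}

\begin{proof}
Because $X$ is contractible, the complex $C_*$ of finite integral chains of $L$ is a free $\Z\Gamma$-resolution of $\Z$. The simplices that occur in $a$ or $c$ lie in finitely many $\Gamma$-orbits. Let $F\subset C_d$ be spanned by the simplices in these orbits, $F_-\subset C_{d-1}$ by their faces, and $F_+\subset C_{d+1}$ by the simplices having one of them as a face. These are finitely generated free direct summands. Consider
$$F_+\xrightarrow{~\Psi~}F\xrightarrow{~\Phi~}F_-,$$
where $\Phi$ is $\partial$, and $\Psi$ is $\partial$ followed by the coordinate projection onto $F$. The composition $\Phi\Psi$ need not vanish.

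\medskip
\noindent{\bf Claim 1}. The number $\rho:=k(\Phi)+k(\Psi)-k(\Phi\Psi)$ is positive.

\smallskip
Work in the $\ell^2$-completions. The closure of $\Psi(\ker\Phi\Psi)$ is an invariant subspace of $\ker\Phi$ of dimension $k(\Phi\Psi)-k(\Psi)$. It is orthogonal to $c$, since $\langle\Psi\tau,c\rangle=\langle\partial\tau,c\rangle=0$ for every simplex $\tau\in F_+$. But $a\in\ker\Phi$ is not orthogonal to $c$. So this subspace is proper, and its dimension is less than $k(\Phi)$.

\medskip
\noindent{\bf Claim 2}. Let $R$ be $\cN(\Gamma)$, or $\C[\Gamma/N]$ for a finite-index normal subgroup $N$ (in which case $\dim$ means $\dim_\C$). Then
$$\dim H_d(R\otimes_{\Z\Gamma}C_*)\ge\dim\ker\Phi_R+\dim\ker\Psi_R-\dim\ker(\Phi\Psi)_R.$$

The elements of $\ker\Phi_R$ are cycles. If one of them is a boundary $\partial w$, then it equals $\Psi_Rw_+$, where $w_+$ is the coordinate projection of $w$ to $R\otimes F_+$. So the kernel of the natural map $\ker\Phi_R\to H_d(R\otimes_{\Z\Gamma} C_*)$ is contained in $\Psi_R(\ker(\Phi\Psi)_R)$. This module has dimension $\dim\ker(\Phi\Psi)_R-\dim\ker\Psi_R$, which proves the claim.

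\medskip
Taking $R=\cN(\Gamma)$ gives $b_d^{(2)}(\Gamma)\ge\rho>0$. If $\Gamma$ is residually finite and $\widehat b_d(\Gamma)=0$, then we can choose finite-index normal subgroups $N_1\ge N_2\ge\cdots$ with trivial intersection such that $b_d(N_i)/[\Gamma:N_i]\to0$. But Claim 2 with $R=\C[\Gamma/N_i]$ and Theorem \ref{thm:Luck} give $\liminf_i b_d(N_i)/[\Gamma:N_i]\ge\rho$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:none}]
Let $u$ be such a chain. The two lemmas give $\Gamma\notin\cV_d$. To handle $\cG_d$, choose a bounded open set $U$ that meets the support of $u$ and such that $\Gamma U$ contains this support. Let $\Gamma'$ be generated by the finite set $\{\gamma\in\Gamma:~\gamma U\cap U\ne\emptyset\}$. The open sets $\Gamma'U$ and $\bigcup_{\gamma\notin\Gamma'}\gamma U$ are disjoint. So $u=u'+u''$, where $u'\ne0$ is supported in the first set and $u''$ in the second.

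Since $d\ge1$, disjoint $d$-simplices have no common face and do not lie in a common $(d+1)$-simplex. Hence $u'$ is harmonic. It is also $\Gamma'$-bounded. If $\Gamma$ is residually finite, the two lemmas applied to $\Gamma'$ give $\widehat b_d(\Gamma')>0$. So $\Gamma\notin\cG_d$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

It remains to pass from $Z$ to $X/\Gamma$. We use the usual unfolding formula.

\begin{lem}\label{lem:unfold}
Let $D\subset X$ be a Borel fundamental domain for $\Lambda$. If $\nu$ is a finite Borel measure on $X/\Gamma$ and $\tilde\nu$ is its $\Gamma$-invariant lift to $X$, then
$$\int_Z\tilde\nu(gD)\,d\mu(\Gamma g)=\nu(X/\Gamma).$$
\end{lem}

\begin{proof}
Let $D'\subset X$ be a Borel fundamental domain for $\Gamma$ and put $\phi(g)=\tilde\nu(D'\cap gD)$. Then $\sum_{\gamma\in\Gamma}\phi(\gamma g)=\tilde\nu(gD)$ and $\sum_{\lambda\in\Lambda}\phi(g\lambda)=\nu(X/\Gamma)$. Since $G/\Lambda$ has mass $1$, both sides of the formula equal $\int_G\phi$.
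\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix a bounded Borel fundamental domain $D$ for $\Lambda$ and a compact connected smooth domain $W\supset S^{-1}D$. Let $n$ be the number of $\Lambda$-translates of $D$ that meet $W$. By the relative isoperimetric inequality for $W$, there is a constant $C$ such that
\begin{equation}\label{eqn:Poincare}
\min\{\vol(W\cap Y),\vol(W\setminus Y)\}\le C\area(W\cap\partial Y)
\end{equation}
for every smooth domain $Y\subset X$. (This is the $L^1$ Poincar\'e inequality on $W$, applied to smooth approximations of the indicator function of $Y$.) The constants $n$ and $C$ do not depend on $\Gamma$.

Now let $\Gamma\in\cG_d\cup\cV_d$ be geometric. Let $M\subset X/\Gamma$ be a compact smooth domain and $\widetilde M\subset X$ its preimage. For $x\in X$ and $g\in G$ put
\begin{align*}
A_x&=\{\Gamma g'\in Z:~g'x\in\widetilde M\},\\
D_g&=\{y\in D:~gy\notin\widetilde M\text{ and }gs^{-1}y\in\widetilde M\text{ for some }s\in S\}.
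\end{align*}
Each $A_x$ is compact because $G$ acts properly. For $x\in D$, we have $\Gamma g\in A_xS\setminus A_x$ if and only if $x\in D_g$. Lemma \ref{lem:unfold}, applied to the volume measure on $M$, and Fubini's theorem give $\vol(M)=\int_D\mu(A_x)\,dx$. So Proposition \ref{prop:none} and Lemma \ref{lem:expansion} imply
\begin{equation}\label{eqn:key}
\frac\beta m\vol(M)\le\int_D\mu(A_xS\setminus A_x)\,dx=\int_Z\vol(D_g)\,d\mu(\Gamma g).
\end{equation}

With $Y=g^{-1}\widetilde M$, the set $D_g$ lies both in $W\setminus Y$ and in $S(W\cap Y)$. By (\ref{eqn:Poincare}),
$$\vol(D_g)\le C|S|\area(gW\cap\partial\widetilde M).$$
Apply Lemma \ref{lem:unfold} to the area measure on $\partial M$ and to each of the $n$ translates of $D$ that cover $W$. It shows that the right side of (\ref{eqn:key}) is at most $nC|S|\area(\partial M)$. Therefore
\[
h(X/\Gamma)\ge\frac{\beta}{mnC|S|}>0,
\]
and this bound is independent of $\Gamma$.
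\end{proof}

\appendix
\section{Metric measure spaces}

Here we adapt the argument to the setting of \cite[Theorem 7.1]{Bo15}, which the next result contains. A set is {\em strongly convex} if any two of its points have a unique midpoint in it. We write $N_r(\partial M)$ for the closed $r$-neighborhood of the topological boundary of $M$.

\begin{thm}
Let $X$ be a contractible proper metric space with a Radon measure $\vol$, in which all balls of radius less than some positive constant are strongly convex. Let $G$ be its group of measure-preserving isometries. Suppose some geometric $\Lambda<G$ has compact quotient and $b_d^{(2)}(\Lambda)>0$. Then there are $r,\kappa>0$ such that
$$\vol(N_r(\partial M))\ge\kappa\vol(M)$$
for every geometric $\Gamma<G$ in $\cG_d\cup\cV_d$ and every compact $M\subset X/\Gamma$.
\end{thm}

\begin{proof}
The group $G$ is closed in the full isometry group, so it is again locally compact and second countable, and acts properly. Three changes are needed.

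First, nerves replace triangulations. Nearby points of $X$ are joined by a unique geodesic. It depends continuously on its endpoints and stays in any small ball containing them. So nonempty intersections of small open balls are contractible. Every geometric group preserves a locally finite cover by open balls, as small as we please, each disjoint from its nontrivial translates. The group permutes the simplices of the nerve freely, and the nerve is contractible by the nerve theorem \cite[Corollary 4G.3]{Ha02}. Let $K$ be such a nerve for $\Lambda$. Let $L$ be one for $\Gamma$ whose cover refines that of $K$. To define supports and distances, regard a simplex as occupying the (connected) union of its balls. The proofs of Lemmas \ref{lem:expansion}, \ref{lem:pairing} and \ref{lem:unfold} are unchanged, and so is the deduction of Proposition \ref{prop:none} from the two lemmas.

Second, in Lemma \ref{lem:transfer} let $q:L\to K$ be a refinement map. Since $X$ is contractible, there is a continuous $\Lambda$-equivariant map $\psi:K\to X$. For a fine enough iterated barycentric subdivision $K_0'$, the map $\psi$ sends the star of each vertex $v$ into a ball $p(v)$ of the cover defining $L$. This defines a simplicial map $p:K_0'\to L$. Define $a$, $c$ and $f$ as before. Only the equation $\langle fu,u\rangle=\|u\|^2$ needs a new proof.

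Each $f\sigma$ is an integral chain of bounded $\ell^1$-norm within bounded distance of $\sigma$. We construct a map $H$, from chains of $K_0$ to chains of $K$, with the same boundedness properties and with $f-\mathrm{id}=\partial H+H\partial$. Suppose $H$ has been defined below some dimension. For $\sigma$ of that dimension, the pairs $(\sigma,~f\sigma-\sigma-H\partial\sigma)$ lie in finitely many $\Lambda$-orbits, and their second entries are reduced cycles. Fill the cycle for one pair from each orbit, and translate to define $H\sigma$. The resulting map is bounded on $\ell^2$, so
$$\langle fu,u\rangle=\|u\|^2+\langle Hu,\delta u\rangle+\langle H\partial u,u\rangle=\|u\|^2.$$

Thus (\ref{eqn:key}) holds for every compact $M$. The third change replaces (\ref{eqn:Poincare}). A contraction of $X$ moves the bounded set $S^{-1}D$ within a compact set. So there is an $r$, independent of $\Gamma$, such that any two points of $S^{-1}D$ are joined by a path of diameter at most $r$. Hence $gD_g$ projects into $N_r(\partial M)$ for every $g$. By Lemma \ref{lem:unfold}, the right side of (\ref{eqn:key}) is at most $\vol(N_r(\partial M))$. We may take $\kappa=\beta/m$.
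\end{proof}

\end{document}
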